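# The rigid limit of constrained stochastic processes: a cascade of zero-point energies and the collapse of the inextensible chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrari obtained a generating functional for Langevin systems with general constraints by softening the constraints and letting their width tend to zero. We evaluate this limit rigorously for any finite number of degrees of freedom, allowing nonconservative and time-dependent forces. The limit explores the whole constraint surface if and only if $\operatorname{tr}G^{1/2}$ is constant on it, where $G$ is the Gram matrix of the constraints. Otherwise, under a nondegeneracy condition, a finite cascade of zero-point energies selects a smaller manifold and a diffusion on it. For the open inextensible chain we solve the cascade for every number of beads: the chain folds onto a single link, and its generating functional is exactly that of one $O(3)$ rotor. The collapse persists with fixed end conformations and with time-sliced delta functions. We also give counterterms that restore the constrained Langevin dynamics.

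## I. Introduction

Langevin equations with holonomic constraints $C(R)=0$ describe polymers with rigid bonds and many other systems. One way to obtain them is to add a stiff restoring force, and that limit is well understood [3–5]. Another is to penalize paths inside the path integral. Ferrari [1] took the second route and derived a generating functional for general constraints which contains the weight $\exp(-\varepsilon^{-2}\int|C|^2dt)$. In the rigid limit $\varepsilon\to0$ he replaced this weight by a functional delta function. For a chain of beads this gives the generalized nonlinear sigma model of [2], which is expanded in a series in [1]. Both the limit and the series are formal.

Rigorous results exist for Brownian motion conditioned on tubes of constant radius [6,7], or pinned to a submanifold with its volume measure [8]. The limit is Brownian motion on the submanifold, weighted by a geometric potential. The quantum problem with constant normal frequencies behaves similarly [9].

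For general constraints the frequencies vary, because their squares are the eigenvalues of the Gram matrix (see, e.g., [10]). Wachsmuth and Teufel [11] derived an effective Hamiltonian on the constraint surface for varying confinement. Low states are known to concentrate at the minima of the zero-point energy. This is the miniwell effect of Helffer and Sjöstrand [12], who treated isolated minima; see also [13]. In magnetism the mechanism is called order by disorder [14]. For the chain, the minima turn out to be neither isolated nor connected, so one reduction does not determine the limit.

In this work we prove a reduction estimate that can be iterated, and we use it to obtain the limiting path measure and generating functional at any depth. We then solve the chain exactly. The first reduction agrees with [11–13]. To our knowledge, the iterated limit and the solution for the chain are new.

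Section II treats general constraints and gives the corrected functional. Section III is devoted to the chain, and Section IV compares it with the nonlinear sigma model.

## II. The rigid limit for general constraints

Let $R\in\mathbb R^d$ collect all coordinates, and set the diffusion constant to one. We assume that $C:\mathbb R^d\to\mathbb R^m$ is smooth, that $|C|\to\infty$ at infinity, and that $M=\{C=0\}$ is nonempty and connected. The Gram matrix $G_{\alpha\beta}=\nabla C_\alpha\cdot\nabla C_\beta$ is assumed invertible on $M$. Large and small positive constants independent of $\varepsilon$ are denoted by $K$ and $c$.

Before the rigid limit, the functional of [1], Eq. (22), is a Wiener integral of the form

$$Z_\varepsilon[J;x,x']=\int_{R(0)=x}^{R(t_f)=x'}\!\!\mathcal DR\;e^{-\int_0^{t_f}(\frac14|\dot R|^2+\varepsilon^{-2}|C|^2+W)dt}\,\mathcal A_f\,e^{i\int_0^{t_f}J\cdot R\,dt},\tag1$$

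$$\mathcal A_f=\exp\Big\{\tfrac12\int_0^{t_f} f\circ dR-\int_0^{t_f}\big(\tfrac14|f|^2+\tfrac12\operatorname{div}f\big)dt\Big\}.$$

The widths of the auxiliary noises of [1] are proportional to $\varepsilon^2$, with their ratios absorbed into $C$. The current $J$ is integrable.

Forces can enter in two ways, and we allow both. Permanent conservative forces give a potential $W$, as in Eq. (24) of [1]; we take it smooth and bounded below. An arbitrary smooth force $f(t,x)$, bounded with all its derivatives, enters through the Stratonovich factor $\mathcal A_f$. The coefficient of $\operatorname{div}f$ is different in [1], but it plays no role in the proofs.

Let $e_\varepsilon$ and $\psi_\varepsilon>0$ be the ground energy and normalized ground state of

$$H_\varepsilon=-\Delta+\varepsilon^{-2}|C|^2+W.$$

We use two boundary conditions.

* *Fixed ends.* For $x,x'\in M$, $\mathbb Q_\varepsilon$ is the normalized path measure in (1) with $f=J=0$.
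* *Vacuum.* Fix the ends at times $-T$ and $t_f+T$, let $f$ and $J$ act only during $[0,t_f]$, and send $T\to\infty$.

In the second case, dividing by the value at $f=J=0$ gives

$$Z_\varepsilon[J]=\mathbb E_\varepsilon\big[\mathcal A_f\,e^{i\int J\cdot R\,dt}\big].\tag2$$

Here $\mathbb P_\varepsilon$ is the stationary reversible diffusion with generator $L_\varepsilon=\Delta+2\nabla\log\psi_\varepsilon\cdot\nabla$. We call it the ground-state diffusion of $H_\varepsilon$.

### The cascade

Let $X$ be a Euclidean space or a compact Riemannian manifold without boundary, possibly with components of different dimensions. Call a smooth $V\ge0$ on $X$ a *well* if

* $Y=\{V=0\}$ is a nonempty compact submanifold;
* the Hessian of $V$ is positive definite in the normal directions;
* $V\to\infty$ at infinity when $X$ is Euclidean.

For $y\in Y$ and $z$ normal to $Y$ we then have $V(\exp_yz)=|\Omega_yz|^2+O(|z|^3)$, with $\Omega_y$ symmetric and positive. The *zero-point energy* of $V$ is the function $\operatorname{tr}\Omega_y$ on $Y$.

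The function $V_0=|C|^2$ is a well on $Y_0=\mathbb R^d$. Its zero set is $Y_1=M$ and its zero-point energy is

$$E_1=\operatorname{tr}G^{1/2}.$$

If $E_j$ is not constant on $Y_j$, put $V_j=E_j-\min E_j$ and $Y_{j+1}=\{V_j=0\}$. If $V_j$ is a well on $Y_j$, let $E_{j+1}$ be its zero-point energy. Each step deletes a component or replaces it by finitely many of lower dimension. So, provided every $V_j$ is a well, some $E_k$ is constant. We write $Y_*=Y_k$.

**Theorem 1.** *Suppose that every $V_j$ is a well. Let $W_*$ be the smooth function on $Y_*$ defined by (6) and (10) below. Suppose that the lowest eigenvalue $e_*$ of $H_*=-\Delta_{Y_*}+W_*$ is simple, as it is when $Y_*$ is connected. Let $\mathbb P_*$ be the ground-state diffusion of $H_*$. Then, as $\varepsilon\to0$:*

*(a) $e_\varepsilon=\sum_{j=1}^k\varepsilon^{-2^{1-j}}\min E_j+e_*+O(\varepsilon^\gamma)$, where $\gamma=\frac25\,2^{1-k}$.*

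*(b) $\mathbb P_\varepsilon\to\mathbb P_*$ weakly on continuous paths.*

*(c) $Z_\varepsilon[J]\to\mathbb E_*\big[\mathcal A_f\,e^{i\int J\cdot R\,dt}\big]$.*

### One step of the reduction

The proof combines a WKB ansatz, as in [12], with a splitting into conditional mean and variance, as in [15]. Operator inequalities are meant in the sense of forms.

**Lemma 1.** *Let $V$ be a well on $X$, let $\Lambda$ be smooth and bounded, and let $W$ be smooth and bounded below. Put $E=\operatorname{tr}\Omega+\Lambda|_Y$. There are a smooth function $w$ on $Y$, independent of $h$ and $W$, and isometries $U:L^2(Y)\to L^2(X)$ with the following properties. Let*

$$H=-\Delta_X+h^{-2}V+h^{-1}\Lambda+W,\qquad H'=-\Delta_Y+h^{-1}E+W|_Y+w$$

*have ground energies $e$ and $e'$, and put $A=H-e+1$, $A'=H'-e'+1$. For small $h$:*

*(i) $|e-e'|+\|A^{-1}-UA'^{-1}U^*\|\le Kh^{2/5}$.*

*(ii) $A\ge\frac12UA'U^*+ch^{-1}(1-UU^*)$.*

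*(iii) $\|gU-Ug|_Y\|\to0$ as $h\to0$, for every bounded continuous $g$.*

*(iv) If $g_\eta$ is the indicator of the points at distance more than $\eta>0$ from the minimum set of $E$, then $H-e\ge c_\eta h^{-1}g_\eta-Kh^{-1/2}$.*

*Proof. Step 1: an approximate ground state.* Near $Y$ write $x=\exp_yz$ and $\pi(x)=y$. There are polynomials in $z$, smooth in $y$,

$$S=\tfrac12z\cdot\Omega z+S_3+\dots+S_6,\qquad a=a_1+a_2+a_3,$$

with subscripts denoting degrees, such that

$$V-|\nabla S|^2=|z|^6+O(|z|^7),\qquad \Lambda+\Delta S-2\nabla S\cdot\nabla a=E(y)+O(|z|^4).\tag3$$

Indeed, the lowest orders hold by the definitions of $\Omega$ and $E$. In each higher degree $p$, the unknown $S_p$ or $a_p$ enters only through $(\Omega z)\cdot\partial_z$. This operator is invertible on homogeneous polynomials of degree $p\geq1$, since its eigenvalues are sums of $p$ eigenvalues of $\Omega$.

In a small tube, $V-|\nabla S|^2\ge\frac12|z|^6$. Replace $S$ by $\Theta(S)$, where $0\le\Theta'\le1$, $\Theta(s)=s$ near $0$, and $\Theta$ is constant for slightly larger $s$. Then $S$ extends to $X$, with $|\nabla S|^2<V$ off $Y$. Extend $a$ with compact support. Fix a tube $\mathcal T=\{|z|<r\}$ in which neither function has been changed and $S$ is uniformly convex in $z$.

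Put $\Phi=S/h+a$ and $\psi=e^{-\Phi}\varphi$. Integration by parts gives

$$\langle\psi,H\psi\rangle=\int_X\big(|\nabla\varphi|^2+\mathcal W\varphi^2\big)e^{-2\Phi},$$

$$\mathcal W=\frac{V-|\nabla S|^2}{h^2}+\frac{\Lambda+\Delta S-2\nabla S\cdot\nabla a}{h}+W+\Delta a-|\nabla a|^2.$$

Let $\hat W=(W+\Delta a-|\nabla a|^2)|_Y$ and $\delta=h^{2/5}$. By (3) and Young's inequality,

$$\mathcal W\ge h^{-1}E(y)+\hat W(y)+\tfrac14h^{-2}|z|^6-K\delta\ \text{ in }\mathcal T,\qquad \mathcal W\ge ch^{-2}\ \text{ outside }\mathcal T.\tag4$$

*Step 2: the fibres.* Write the volume element in $\mathcal T$ as $\mathcal J\,dz\,dy$, so that $\mathcal J=1$ on $Y$. Define

$$\rho(y)=\int_{|z|<r}e^{-2\Phi}\mathcal J\,dz,\qquad d\mu_y=\rho(y)^{-1}e^{-2\Phi}\mathcal J\,dz.$$

By Laplace's method, $\mu_y(|z|^p)=O(h^{p/2})$ and $\mu_y(z)=O(h)$. Also $\rho$ equals $(\det\Omega)^{-1/2}(1+O(h))$ in $C^2$, up to a locally constant factor.

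Define $Uu=1_{\mathcal T}\,e^{-\Phi}(\rho^{-1/2}u)\circ\pi$. This is an isometry, and (iii) holds because $\mu_y$ concentrates at $z=0$ uniformly in $y$. Let $\bar\varphi(y)$ and $\sigma^2(y)$ be the mean and variance of $\varphi$ under $\mu_y$. Then

$$u:=U^*\psi=\rho^{1/2}\bar\varphi,\qquad \|\psi-Uu\|^2=\int_Y\rho\,\sigma^2+\int_{X\setminus\mathcal T}\psi^2,$$

$$\int_Y|\nabla\bar\varphi|^2\rho=\int_Y\big(|\nabla u|^2+u^2\rho^{-1/2}\Delta_Y\rho^{1/2}\big).\tag5$$

Accordingly we set

$$w=(\Delta a-|\nabla a|^2)|_Y+(\det\Omega)^{1/4}\Delta_Y(\det\Omega)^{-1/4}.\tag6$$

The key estimate is

$$\mu_y(|\nabla\varphi|^2)\ge(1-Kh)|\nabla\bar\varphi|^2+ch^{-1}\sigma^2.\tag7$$

To prove it, choose a local orthonormal normal frame and let $v=\nabla\bar\varphi(y)$. Let $\mathcal Z$ be the vector field along the fibre with $y$-component $v$ and $z$-component zero. Differentiating $\bar\varphi$ gives

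$$|v|^2=\mu_y(\mathcal Z\varphi)+\operatorname{Cov}_{\mu_y}\big(\varphi,\ \mathcal Z\log(e^{-2\Phi}\mathcal J)\big).$$

Since $|\mathcal ZS|\le K|z|^2|v|$, the covariance is at most $K|v|\sigma$ in absolute value. The moments of $\mu_y$ give $\mu_y(|\mathcal Z|^2)=(1+O(h))|v|^2$. The component of $\mathcal Z$ tangent to the fibre is $O(|z||v|)$, so

$$|\nabla\varphi-\mathcal Z|^2\ge c|\partial_z\varphi|^2-K|z|^2|v|^2.$$

On the ball $|z|<r$, the function $S$ is uniformly convex and $e^{-2a}\mathcal J$ lies between two positive constants. The Brascamp–Lieb inequality [16] therefore gives $\sigma^2\le Kh\,\mu_y(|\partial_z\varphi|^2)$. Inserting these bounds in

$$|\nabla\varphi|^2=2\mathcal Z\varphi-|\mathcal Z|^2+|\nabla\varphi-\mathcal Z|^2$$

yields $\mu_y(|\nabla\varphi|^2)\ge(1-Kh)|v|^2-K|v|\sigma+ch^{-1}\sigma^2$. Young's inequality now gives (7).

*Step 3: two form bounds.* Put $E_0=\min E$. From (4)–(7) and $E\ge E_0$,

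$$\langle\psi,(H-E_0/h)\psi\rangle\ge(1-Kh)\langle u,(H'-E_0/h)u\rangle-K\delta\|u\|^2+ch^{-1}\|\psi-Uu\|^2.$$

For the opposite bound, let $\tilde Uu$ be $Uu$ multiplied by a cutoff supported in $\mathcal T$ and equal to one for $|z|\le r/2$. All errors due to the cutoff are $O(e^{-c/h})$. The $\mu_y$-mean of $|\mathcal W-h^{-1}E-\hat W|$ is $O(h^{1/2})$. For a function $\omega$ on $Y$, the mean of $|\nabla(\omega\circ\pi)|^2$ is $(1+O(h))|\nabla\omega|^2$. With (5) this gives

$$\langle\tilde Uu,(H-E_0/h)\tilde Uu\rangle\le(1+Kh)\langle u,(H'-E_0/h)u\rangle+K\delta\|u\|^2.$$

A test function of width $h^{1/4}$ at a minimum of $E$ shows that

$$-K\le e'-E_0/h\le Kh^{-1/2}.\tag8$$

Shifting by $e'$ therefore turns the relative errors $Kh$ into absolute errors $Kh^{1/2}$. Since $A'\ge1$, the operator $\hat A=H-e'+1$ satisfies

$$\hat A\ge(1-K\delta)UA'U^*+ch^{-1}(1-UU^*),\qquad \tilde U^*\hat A\tilde U\le(1+K\delta)A'.\tag9$$

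*Step 4: conclusion.* Insert (9) in $\langle\psi,\hat A^{-1}\psi\rangle=\sup_\chi\{2\langle\psi,\chi\rangle-\langle\chi,\hat A\chi\rangle\}$. We get

$$(1+K\delta)^{-1}\tilde UA'^{-1}\tilde U^*\le\hat A^{-1}\le(1-K\delta)^{-1}UA'^{-1}U^*+Kh.$$

Thus $\|\hat A^{-1}-UA'^{-1}U^*\|\le K\delta$. The second operator has norm one, so $|e-e'|\le K\delta$. This proves (i), and then (9) gives (ii). Finally, (iv) follows from $H\ge\mathcal W$, (4) and (8). ∎

### Proof of Theorem 1

Put $h_j=\varepsilon^{2^{1-j}}$. Since

$$h_j^{-1}E_j=h_j^{-1}\min E_j+h_{j+1}^{-2}V_j,$$

the output of Lemma 1 has the form of its input, up to a constant. Apply the lemma successively to $(Y_{j-1},V_{j-1},h_j)$ with $\Lambda=0$. We obtain isometries $U_j$, functions $w_j$, and finally $H_*$, with

$$W_*=(W+w_1+\dots+w_k)|_{Y_*}.\tag{10}$$

Part (a) follows from (i). The product $U_\varepsilon=U_1\cdots U_k$ inherits (iii), and

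$$\|(H_\varepsilon-e_\varepsilon+1)^{-1}-U_\varepsilon(H_*-e_*+1)^{-1}U_\varepsilon^*\|\le K\varepsilon^\gamma.$$

By continuous functional calculus, $e^{-t(H_\varepsilon-e_\varepsilon)}-U_\varepsilon e^{-t(H_*-e_*)}U_\varepsilon^*\to0$ in norm for $t>0$. Since $e_*$ is simple, the ground-state projections converge in the same sense. For bounded continuous $g_i$ and increasing times,

$$\mathbb E_\varepsilon\prod_{i=0}^lg_i(R_{t_i})=\langle\psi_\varepsilon,\ g_0\,e^{-(t_1-t_0)(H_\varepsilon-e_\varepsilon)}g_1\cdots g_l\,\psi_\varepsilon\rangle.$$

By (iii), the finite-dimensional distributions converge.

For tightness we use the Lyons–Zheng decomposition [17]. By reversibility, $R$ and its time reversal solve the same stochastic equation. Their martingale parts $\mathcal M$ and $\hat{\mathcal M}$ are Brownian motions of variance $2t$. Subtracting the two Itô formulas cancels the drift:

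$$\int_0^{t_f}F\circ dR=\tfrac12\int_0^{t_f}F\cdot d\mathcal M-\tfrac12\int_0^{t_f}\hat F\cdot d\hat{\mathcal M}.\tag{11}$$

Here $F$ is a smooth vector field and $\hat F$ is the time-reversed integrand. The same holds on subintervals. Taking $F$ constant expresses increments of $R$ through Brownian increments. This gives tightness and proves (b).

Taking $F=f$ and using the Cauchy–Schwarz inequality gives

$$\mathbb E_\varepsilon e^{\lambda\int f\circ dR}\le e^{\lambda^2t_f\|f\|_\infty^2}.$$

So $\mathcal A_f$ is uniformly integrable. To prove (c), it remains to show that $\int f\circ dR$ converges in law jointly with $R$.

Replace $Y_*$ by the component that carries $\mathbb P_*$, and let $L_*$ be the generator of $\mathbb P_*$. Let $p$ be a smooth compactly supported map that equals the nearest-point projection near $Y_*$, and put $\zeta(x)=x-p(x)$. By (b), $\sup_t|\zeta(R_t)|\to0$ in probability. Integration by parts and (11) then give $\int f\circ d\zeta(R)\to0$ in probability.

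Now fix a component $p_l$ of $p$. Let $g$ be a smooth bounded extension of $(1-L_*)p_l$ from $Y_*$, and put $p^\varepsilon=(1-L_\varepsilon)^{-1}g$. In $L^2(\psi_\varepsilon^2dx)$,

$$\|p^\varepsilon-p_l\|^2+\|\nabla(p^\varepsilon-p_l)\|^2=\langle p^\varepsilon,g\rangle-2\langle p_l,g\rangle+\big(\|p_l\|^2+\|\nabla p_l\|^2\big).$$

The first term equals $\int_0^\infty e^{-t}\,\mathbb E_\varepsilon[g(R_0)g(R_t)]dt$, so it tends to $\langle p_l,g\rangle_*$. The bracket has the same limit, because $\nabla p_l$ is tangent to $Y_*$ on $Y_*$. Hence the left side tends to zero.

Itô's formula for $p^\varepsilon(R)$ now shows that the martingale part of $p_l(R)$ is

$$p_l(R_t)-p_l(R_0)-\int_0^t(p_l-g)(R_s)\,ds+o(1)\quad\text{in }L^2.$$

This continuous path functional is the martingale part of $p_l(R)$ under $\mathbb P_*$. The same statement holds for the reversed process. By (11), $\mathbb E_\varepsilon|R_t-R_s|^2\le K|t-s|$. The forward and backward Itô integrals of $f_l$ against these martingales are therefore approximated in $L^2$ by Riemann sums, uniformly in $\varepsilon$. The Riemann sums converge jointly with $R$. Applying (11) under both $\mathbb P_\varepsilon$ and $\mathbb P_*$ proves (c). ∎

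### Fixed end conformations

The next two results do not require the $V_j$, $j\ge1$, to be wells.

**Lemma 2.** *Let $0\le g\le1$, and suppose that $H_\varepsilon-e_\varepsilon\ge\theta g-\lambda$, with $0\le\theta=O(\varepsilon^{-1})$ and $\lambda\ge0$. For small $\varepsilon$,*

$$\mathbb Q_\varepsilon\Big(\int_0^{t_f}g(R_s)ds>t\Big)\le\exp\big(K_0\varepsilon^{-1/2}+\lambda t_f-\theta t\big),$$

*where $K_0$ depends only on $C$ and $W$.*

*Proof.* Let $\mathcal P^\theta_t$ be the kernel of $e^{-t(H_\varepsilon-e_\varepsilon-\theta g)}$. The $\mathbb Q_\varepsilon$-mean of $e^{\theta\int g}$ is $\mathcal P^\theta_{t_f}(x,x')/\mathcal P^0_{t_f}(x,x')$.

The total potential is at least $-K/\varepsilon$, so $\|\mathcal P^\theta_\varepsilon(x,\cdot)\|_2^2\le K\varepsilon^{-d/2}$. Use this on the first and last time intervals of length $\varepsilon$, and the hypothesis in between. The numerator is then at most $K\varepsilon^{-d/2}e^{\lambda t_f}$.

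For the denominator, $e_\varepsilon\le K/\varepsilon$ gives $\int|C|^2\psi_\varepsilon^2\le K\varepsilon$. Hence $\psi_\varepsilon(x_0)\ge c$ at some point $x_0$ within $K\sqrt\varepsilon$ of $M$. By the spectral expansion, $\mathcal P^0_t(x_0,x_0)\ge c^2$ for all $t$.

Within $O(\sqrt\varepsilon)$ of $M$ the potential is $O(1/\varepsilon)$. After rescaling, the parabolic Harnack inequality [18] gives $\mathcal P^0_{t+\varepsilon}(x_1,\cdot)\ge c\,\mathcal P^0_t(x_2,\cdot)$ in this region, for $t\ge\varepsilon$ and $|x_1-x_2|\le\sqrt\varepsilon$. Both $x$ and $x'$ are joined to $x_0$ by $O(\varepsilon^{-1/2})$ such steps, taking a total time $O(\sqrt\varepsilon)$. The denominator is thus at least $e^{-K\varepsilon^{-1/2}}$. Chebyshev's inequality finishes the proof. ∎

Combining Lemma 1(iv) with Lemma 2 gives the following.

**Theorem 2.** *Fix $\eta>0$, and consider the points at distance more than $\eta$ from the minimum set of $\operatorname{tr}G^{1/2}$ on $M$. They have probability $O(\varepsilon^{1/2})$ in the vacuum. With fixed ends, the time spent in them is $O(\varepsilon^{1/2})$ with probability tending to one.*

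If $\operatorname{tr}G^{1/2}$ is constant, Theorem 1 applies with $Y_*=M$. So *the vacuum limit explores all of $M$ if and only if $\operatorname{tr}G^{1/2}$ is constant on $M$.*

The limit depends on the equations and not only on the surface they define. Multiplying $C$ by a positive function multiplies $E_1$ by that function. In this way any chosen point of $M$ can be made the entire limit.

### The corrected functional

Let $\Lambda=-\operatorname{tr}G^{1/2}$ on $M$, and let $P$ be the orthogonal projection onto the tangent space of $M$. Extend functions from $M$ smoothly and boundedly, and let $w$ be given by (6) for $V=|C|^2$ and this $\Lambda$.

**Corollary.** *With vacuum boundary conditions, the weight*

$$e^{-\int(\frac14|\dot R|^2+\varepsilon^{-2}|C|^2+\varepsilon^{-1}\Lambda-w)dt}\;e^{\frac12\int f\circ dR-\int(\frac14|Pf|^2+\frac12\operatorname{div}_MPf)dt}\tag{12}$$

*yields, as $\varepsilon\to0$, the generating functional of the constrained Langevin process with generator $\Delta_M+Pf\cdot\nabla$, started from the uniform law on $M$.*

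*Proof.* Lemma 1 with $W=-w$ gives $E=0$ and $H'=-\Delta_M$. The proof of Theorem 1 applies with $k=1$, and $\mathbb P_*$ is stationary Brownian motion on $M$. On paths in $M$, the second factor of (12) is the Girsanov density of the drift $Pf$, written in Stratonovich form. ∎

Other continuous initial densities are obtained by inserting them as functions of $R(0)$. Like the functional of [1], the weight (12) contains no Lagrange multipliers or functional determinants.

## III. The example of the inextensible chain

Consider $N\ge3$ beads in $\mathbb R^3$, with unit link length:

$$\boldsymbol u_i=\boldsymbol R_i-\boldsymbol R_{i-1},\qquad C_i=\tfrac12(|\boldsymbol u_i|^2-1),\qquad i=2,\dots,N.$$

Let $W$ be invariant under translations and rotations. It may describe bending energy or a smooth repulsion. The centre of mass decouples as a free Brownian motion, and we omit its Gaussian factor. We therefore work in the subspace $\sum\boldsymbol R_i=0$, where $M\cong(S^2)^{N-1}$.

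Call a conformation an *accordion* if $\boldsymbol u_i=(-1)^i\boldsymbol n$ for a unit vector $\boldsymbol n$. Then $\boldsymbol R_i=\xi_i\boldsymbol n$, where

$$\xi_i=\frac{\lceil N/2\rceil}N\ \ (i\text{ even}),\qquad \xi_i=-\frac{\lfloor N/2\rfloor}N\ \ (i\text{ odd}),\qquad I:=\sum_i\xi_i^2=\frac{\lfloor N^2/4\rfloor}{N}.$$

Besides (1), we consider the delta-function formula of [1] with time step $b$. In this version a factor $\delta(C(R))$ is inserted at each time slice.

**Theorem 3.** *(a) $\mathbb P_\varepsilon$ converges to the law of $\boldsymbol R_i(t)=\xi_i\boldsymbol n(t)$, where $\boldsymbol n$ is stationary Brownian motion on $S^2$ with generator $I^{-1}\Delta_{S^2}$. For $f=0$ and $\boldsymbol j=\sum_i\xi_i\boldsymbol J_i$,*

$$\lim_{\varepsilon\to0}Z_\varepsilon[\boldsymbol J]=\frac1{4\pi}\Big\langle1,\ \mathrm T\exp\Big\{\int_0^{t_f}\big(I^{-1}\Delta_{S^2}+i\,\boldsymbol j(t)\cdot\boldsymbol n\big)dt\Big\}1\Big\rangle_{L^2(S^2)},\tag{13}$$

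*where $\mathrm T$ denotes time ordering.*

*(b) There is a constant $t_*$, depending only on $N$ and $W$, with the following property. For any fixed ends in $M$, any $t_f$ and any $\eta>0$, the time spent at distance more than $\eta$ from the accordions is at most $t_*$, with $\mathbb Q_\varepsilon$-probability tending to one.*

*(c) In the time-sliced version, the vacuum law of the conformation concentrates on the accordions as $b\to0$.*

The proof has two algebraic steps. The first selects the collinear conformations, and the second selects one of their $2^{N-2}$ folding patterns.

### Collinear conformations

Put $q_i=\boldsymbol u_i\cdot\boldsymbol u_{i+1}$ for $2\le i\le N-1$. The Gram matrix is tridiagonal, with $G_{ii}=2$ and $G_{i,i+1}=-q_i$. It is positive definite, because

$$x\cdot Gx\ge x_2^2+x_N^2+\sum_i(|x_i|-|x_{i+1}|)^2.$$

For $s\ge0$, let $D_{[k,l]}>0$ be the principal minor of $G+s$ on the indices $k,\dots,l$, with the empty minor equal to one. These minors depend only on the squares $q_j^2$, and

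$$\det(G+s)=D_{[2,i]}D_{[i+1,N]}-q_i^2\,D_{[2,i-1]}D_{[i+2,N]}.$$

None of the four minors on the right contains $q_i$. Hence $\partial\log\det(G+s)/\partial(q_i^2)<0$. Moreover,

$$\operatorname{tr}G^{1/2}=\frac1{2\pi}\int_0^\infty s^{-1/2}\log\det(1+G/s)\,ds.$$

It follows that both $\operatorname{tr}G^{1/2}$ and $\frac12\log\det G$ satisfy the hypothesis of the next lemma.

### The folding pattern

**Lemma 3.** *Let $F$ be a smooth function of $(q_2^2,\dots,q_{N-1}^2)\in[0,1]^{N-2}$ with strictly negative partial derivatives. Then $F-\min F$ is a well on $M$. Its zero set consists of $2^{N-2}$ spheres of collinear conformations, labelled by the signs $\tau_i=q_i=\pm1$. Its zero-point energy is constant on each sphere, and is strictly smallest when all $\tau_i=-1$.*

*Proof.* The minimum is attained exactly when all $q_i^2=1$. Near that set,

$$F-\min F=\sum_i\kappa_i(1-q_i^2)+O\Big(\sum_i(1-q_i^2)^2\Big),$$

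with coefficients $\kappa_i>0$ independent of $\tau$.

At a collinear conformation, tangent vectors to $M$ are transverse bead displacements $\boldsymbol y_i$ with zero sum, carrying the Euclidean metric. To second order,

$$1-q_i^2=|\boldsymbol y_{i+1}-(1+\tau_i)\boldsymbol y_i+\tau_i\boldsymbol y_{i-1}|^2.$$

In each of the two transverse directions, the quadratic form is therefore $|\mathsf By|^2$, where $\mathsf B$ is the $(N-2)\times N$ matrix

$$(\mathsf By)_i=\sqrt{\kappa_i}\,\big(y_{i+1}-(1+\tau_i)y_i+\tau_iy_{i-1}\big).$$

This matrix has rank $N-2$. Its kernel consists of a translation and a rotation, so $F-\min F$ is a well. The zero-point energy is $2\|\mathsf B\|_1$, where $\|\mathsf B\|_1=\operatorname{tr}(\mathsf B\mathsf B^T)^{1/2}$.

Delete the middle terms, and define

$$(\mathsf Oy)_i=\sqrt{\kappa_i}\,(y_{i+1}+\tau_iy_{i-1}).$$

Choose signs $s_1,\dots,s_N$ with $s_{i+1}=-\tau_is_{i-1}$. The substitution $y_i=s_iy_i'$ turns row $i$ of $\mathsf O$ into $s_{i+1}\sqrt{\kappa_i}\,(y'_{i+1}-y'_{i-1})$. Thus $\|\mathsf O\|_1$ is independent of $\tau$ and equals the value of $\|\mathsf B\|_1$ for the accordion. We must show that $\|\mathsf B\|_1>\|\mathsf O\|_1$ whenever some $\tau_i=+1$.

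Put $\mathsf Q=(\mathsf O\mathsf O^T)^{-1/2}\mathsf O$. The matrix $\mathsf O\mathsf O^T$ couples only rows of equal parity. Hence $\mathsf Q_{ij}$, like $\mathsf O_{ij}$, vanishes unless $i-j$ is odd. The difference $\mathsf B-\mathsf O$ has entries only at $j=i$. Therefore

$$\operatorname{tr}\mathsf B\mathsf Q^T=\operatorname{tr}\mathsf O\mathsf Q^T=\|\mathsf O\|_1.$$

Next, $1-\mathsf Q^T\mathsf Q$ is the orthogonal projection onto $\ker\mathsf O$, and

$$\mathsf B\mathsf B^T=(\mathsf B\mathsf Q^T)(\mathsf B\mathsf Q^T)^T+\mathsf B(1-\mathsf Q^T\mathsf Q)\mathsf B^T.$$

The vector $s=(s_i)$ lies in $\ker\mathsf O$, while $(\mathsf Bs)_i=-2\sqrt{\kappa_i}\,s_i\ne0$ if $\tau_i=+1$. So the last term is positive semidefinite and nonzero. The trace of the square root is strictly monotone, and we conclude that

$$\|\mathsf B\|_1>\|\mathsf B\mathsf Q^T\|_1\ge\operatorname{tr}\mathsf B\mathsf Q^T=\|\mathsf O\|_1.\qquad∎$$

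### Proof of Theorem 3

*(a)* By Lemma 3, $Y_2$ is the set of collinear conformations and $Y_3$ is the sphere of accordions. The function $V_2$ is locally constant, so it is a well with no normal directions, and $E_3=0$. Thus $Y_*=Y_3$, with metric $I|d\boldsymbol n|^2$. The construction (6), (10) commutes with rotations, so $W_*$ is constant. Theorem 1 and the Feynman–Kac formula give (a).

*(b)* The reduced operator on $Y_2$, minus its ground energy, is at least $\varepsilon^{-1/2}V_2-K$. Also $V_2\ge c$ on $Y_2\setminus Y_3$. Applying Lemma 1(ii) twice gives

$$H_\varepsilon-e_\varepsilon\ge c\,\varepsilon^{-1/2}(1-\Pi)-K,\qquad \Pi=U_1U_2\,1_{Y_3}\,U_2^*U_1^*.\tag{14}$$

Let $0\le g\le1$ be continuous, zero on $Y_3$, and equal to one at distance more than $\eta$ from it. By (iii), $\|g^{1/2}\Pi\|\to0$, so $g\le2(1-\Pi)+o(1)$. Lemma 2 therefore applies with $\theta=\frac c2\varepsilon^{-1/2}$ and $\lambda=o(\varepsilon^{-1/2})$. The constant $c$ is that of (14), and does not depend on $\eta$. We may take $t_*=4K_0/c$.

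*(c)* The coarea formula gives $\delta(C(R))\,dR=(\det G)^{-1/2}d\mathrm{vol}_M$. Let $F$ be $\frac12\log\det G$ minus its minimum. Up to a constant factor, the transfer operator on $L^2(M)$ is

$$T_b=e^{-(F+bW)/2}\,\mathcal K_b\,e^{-(F+bW)/2},\qquad \mathcal K_b(x,x')=(4\pi b)^{-(N-1)}e^{-|x-x'|^2/4b}.$$

The vacuum density is $\chi_b^2$, where $\chi_b$ is the normalized top eigenfunction of $T_b$. With $\Delta=\Delta_M$ and $\mathcal H_b=-\Delta+F/b$, we claim that

$$\|T_b-e^{-b\mathcal H_b}\|\le Kb.\tag{15}$$

Such estimates are familiar in flat space [19]; here is a proof on $M$. Dropping $W$ costs $O(b)$. Let $\ell$ be the geodesic distance, so that $|x-x'|^2=\ell^2+O(\ell^4)$. By the short-time expansion of the heat kernel, $\mathcal K_b$ and $e^{b\Delta}$ have kernels that differ by a Gaussian of width $O(\sqrt b)$ times $O(b+\ell^2+\ell^4/b)$. Schur's test gives $\|\mathcal K_b-e^{b\Delta}\|\le Kb$.

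Let $\mathcal B=[\Delta,F]$, a first-order operator. Since $[\Delta,\mathcal B]$ has order two, Duhamel's formula gives

$$\|[e^{t\Delta},\mathcal B]\|\le K\int_0^t(t-s)^{-1/2}s^{-1/2}ds\le K'.$$

A second application gives $[e^{t\Delta},F]=t\mathcal Be^{t\Delta}+O(t)$. We also have

$$e^{-sF/2}\Delta=\Delta e^{-sF/2}+\tfrac s2e^{-sF/2}\mathcal B+O(1).$$

Now differentiate $\Sigma(s)=e^{-sF/2}e^{sb\Delta}e^{-sF/2}$. The two terms containing $\mathcal B$ cancel, leaving $\Sigma'=(b\Delta-F)\Sigma+O(b)$. Integration over $0\le s\le1$ proves (15).

Apply Lemmas 1 and 3 to $\mathcal H_b$ with $h=b^{1/2}$. Its ground energy $\epsilon_b$ is $O(b^{-1/2})$. As in (14),

$$\mathcal H_b-\epsilon_b\ge cb^{-1/2}(1-\Pi)-K,\qquad\Pi=U1_{Y_3}U^*.$$

By (15), $\langle\chi_b,(1-e^{-b(\mathcal H_b-\epsilon_b)})\chi_b\rangle\le Kb$. So the spectral part of $\chi_b$ with $\mathcal H_b-\epsilon_b>b^{-1/4}$ has squared norm $O(b^{1/4})$. The last displayed inequality shows that $1-\Pi$, applied to the remaining part, also has squared norm $O(b^{1/4})$. Hence $\|(1-\Pi)\chi_b\|\to0$, and (iii) proves (c). ∎

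Equation (13) is exact for every $N$. Expanding in spherical harmonics gives each correlation function of the limit as a finite sum of exponentials. For example,

$$\mathbb E_*[\boldsymbol R_i(t)\cdot\boldsymbol R_j(0)]=\xi_i\xi_j\,e^{-2|t|/I}.$$

The squared end-to-end distance is $0$ for odd $N$ and $1$ for even $N$. For a freely jointed chain its mean is $N-1$. The continuous limit in [1] is taken after the rigid limit, so for an open chain in the vacuum it starts from an object only one link long.

## IV. A comparison with the nonlinear sigma model

Consider the $O(3)$ model with continuous time and finitely many spatial sites. Its constraints are $C_x=\frac12(|\boldsymbol\phi_x|^2-1)$, and $W$ is a positive multiple of $\sum_{\langle xy\rangle}|\boldsymbol\phi_x-\boldsymbol\phi_y|^2$.

Different constraints involve different variables, so $G$ is the identity on $M$ and the cascade stops at once. The function $w$ is invariant under independent rotations of the spins, hence constant. Theorem 1 gives the familiar rotor Hamiltonian $-\sum_x\Delta_{S^2,x}+W$. For this model the rigid limit of [1] is correct on the lattice.

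The chain behaves differently because adjacent links share a bead, which makes $G$ depend on the angles. By (13), the chain does become an $O(3)$ sigma model, but one with a single spin.

## V. Concluding remarks

The rigid limit of [1] is governed by zero-point energies of orders $\varepsilon^{-1},\varepsilon^{-1/2},\varepsilon^{-1/4},\dots$, which the formal passage to a delta function does not display. Theorem 1 gives the resulting generating functional, Theorem 3 evaluates it for the chain, and (12) gives a weight that reproduces constrained Langevin dynamics.

The results have the following limits.

* The number of degrees of freedom is arbitrary but fixed while $\varepsilon\to0$.
* If some $V_j$ is not a well, we prove the localization of Theorem 2 but do not identify the limit.
* For fixed ends and for time slicing, we prove concentration rather than convergence of the dynamics.
* Constraints with singular Gram matrix are excluded, and closed rings are not solved here.
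* No claim is made about the continuum limit of the two-dimensional sigma model.
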